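\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\backslash}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title[Moments via a symmetric regularization]{The second moment of $\GL(n+1)\times\GL(n)$ $L$-functions via a symmetric regularization}
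\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formul{\ae} of Jana and Nunes for the mean square of $L(1/2,\Pi\otimes\pi)$, where $\pi$ is a fixed cuspidal representation of $\GL(n)$ and $\Pi$ runs over the generic spectrum of $\PGL(n+1)$, ordered by level or by archimedean conductor. We subtract the constant terms along two opposite parabolic subgroups. The relative trace formula then converges at the central point, so its spectral side needs no continuation and produces no residues. The archimedean formula is obtained over every number field.
\end{abstract}

\maketitle

\part{Introduction}

\section{Motivation}

The mean square of the central values $L(1/2,\Pi\otimes\pi)$ on $\GL(n+1)\times\GL(n)$, with $\pi$ fixed, is one of the few moments that can be evaluated in every rank. Yang \cite{Yang} found its leading term in the level aspect. Jana and Nunes \cite{JN} found the complete expansion, with an error smaller than any power of the level, and also treated the archimedean conductor.

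Both proofs use a relative trace formula that is first established far to the right of the central point. Returning to that point is costly. The Eisenstein spectrum must be continued, this produces residues at non-unitary representations, and the residues must be evaluated or bounded place by place. Here we prove the formul{\ae} of \cite{JN} with a relative trace formula that already converges at the central point.

\section{Main results}

Let $F$ be a number field and $n\ge2$. Throughout, $\pi$ is a cuspidal representation of $\GL_n(\A)$ with trivial central character, everywhere tempered and unramified. We study
\[
\mathbb{M}(\pi;\cH):=\int_{\mathrm{gen}}\frac{|L(1/2,\Pi\otimes\pi)|^2}{\ell(\Pi)}\,\cH(\Pi)\dd\Pi ,
\]
an integral over the generic automorphic spectrum of $\PGL_{n+1}$ with the harmonic weight $\ell(\Pi)$ of \S\ref{sec:facts}.

The weights $\cH=\cH_\f\cH_\infty$ are defined in \S\ref{sec:choices}, and both factors are non-negative. The factor $\cH_\f$ depends on an integral ideal $\q$. The factor $\cH_\infty$ depends on a tuple $\fX=(X_v)_{v\mid\infty}$ with $X_v\ge1$ and on a fixed \emph{archimedean datum}, which consists of a bump function and a vector in $\pi_\infty$. Put $X:=\prod_v X_v$ and
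\[
\rho_\q:=\frac{\zeta_\q(1)}{\zeta_\q(n+1)},\qquad
R_\q(s,\sigma):=\frac{L_\q(\frac{n+3}{2}+\frac{n+1}{2}s,\sigma)}{L_\q(\frac{n+1}{2}+\frac{n-1}{2}s,\sigma)}\quad(\sigma=\pi,\tilde\pi).
\]

\begin{thm}\label{thm:level}
Take all $X_v=1$ and fix any archimedean datum. Then
\begin{itemize}
\item $\cH_\f(\Pi_\f)=0$ if the conductor $\mathfrak{C}(\Pi_\f)$ does not divide $\q$,
\item $\cH_\f(\Pi_\f)\gg1$ if it does,
\end{itemize}
and for every $L>0$
\[
\mathbb{M}(\pi;\cH)=\rho_\q\Big(L(1,\pi,\Ad)N(\q)^n\big(A\log N(\q)+B\big)+C\log N(\q)+D\Big)+O_L\big(N(\q)^{-L}\big).
\]
The constant $A\geq0$ depends only on $F$ and the datum, and $B$ depends only on these and $\pi$. The quantity $C$ is a linear combination of $R_\q(0,\pi)$ and $R_\q(0,\tilde\pi)$, and $D$ is a linear combination of these and the derivatives $R_\q'(0,\pi)$ and $R_\q'(0,\tilde\pi)$, all with coefficients independent of $\q$. Moreover, there are data for which $A>0$ and $C=D=0$.
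\end{thm}

\begin{thm}\label{thm:arch}
Take $\q=\fo$, so that $\cH_\f$ vanishes on ramified $\Pi_\f$. There is an archimedean datum such that $\cH_\infty(\Pi_\infty)\gg1$ whenever $C(\Pi_v)\le X_v$ for all $v\mid\infty$, and
\[
\mathbb{M}(\pi;\cH)=L(1,\pi,\Ad)X^n\log X+O(X^n).
\]
\end{thm}

\begin{thm}\label{thm:hybrid}
For all $\q$ and $\fX$,
\[
\sum_{\substack{\Pi\text{ cuspidal},\ \mathfrak{C}(\Pi_\f)\mid\q\\ C(\Pi_v)\le X_v,\ v\mid\infty}}\frac{|L(1/2,\Pi\otimes\pi)|^2}{L(1,\Pi,\Ad)}\ll\rho_\q\,(N(\q)X)^n\log(2N(\q)X).
\]
\end{thm}

\begin{rmk}
These are Theorems 1, 2 and 3 of \cite{JN}, and our data include those used there. The lower bound for $\cH_\f$ in \cite{JN} is $(1-\epsilon)^{\omega_F(\q)}$, and Theorems 2 and 3 there assume that $F$ is totally real. We do not treat the mixed moment \cite[Theorem 4]{JN}.
\end{rmk}

\begin{rmk}
In the statement of \cite[Theorem 1]{JN} the factor $\rho_\q$ does not multiply $C\log N(\q)+D$, although it does in the expression $\mathrm{SMT}(\pi,\q)$ in the proof. The last sentence of Theorem \ref{thm:level} provides weights for which the formula also holds exactly as printed there.
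\end{rmk}

\subsection{Comparison with other work}

We keep the framework of \cite{JN,Yang}: a pre-trace formula is integrated against two cusp forms, and the regular orbits vanish for reasons of support. That the remaining mixed terms are negligible by cuspidality is observed in \cite{JN}. No result of these two papers is used. The differences are as follows.
\begin{enumerate}
\item There is no residue term. This removes the contour shifts, the Gram matrix of oldforms, the stability in the depth and the archimedean residue estimates of \cite{JN}. No uniform bounds for Eisenstein series are needed.
\item We do not classify double cosets. Two symmetries reduce the geometric side to two copies of one theta integral and one error term.
\item The theory of analytic newvectors \cite{JaNe}, on which the archimedean results of \cite{JN} rest, is replaced by a computation with Capelli's determinant.
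\end{enumerate}
Several devices are borrowed. Both opposite parabolics occur in the regularized period of Ichino and Yamana \cite{IY}; see \cite{Boi} for the general spectral theory of this period. Discarding pure powers in a Mellin transform follows Zagier \cite{Zag}. The identity \eqref{eq:godement} is a Godement section, as in \cite{Jac09}. The positivity in Lemma \ref{lem:finite} is in the spirit of Brumley's appendix to \cite{ST}. At infinity, the use of a fixed bump function in the Kirillov model is from \cite{JaNe}. Controlling the bottom row of the Lie algebra through the centre of the enveloping algebra is an idea found in Nelson's work \cite[Part 3]{Nel}, and the factorization in Lemma \ref{lem:arch} is a simple form of that of Dixmier and Malliavin \cite{DM}.

\subsection{High-level sketch}

Let $\Phi$ be an automorphic form on $\PGL_{n+1}$ and restrict it to the Levi subgroup $\GL_n$. As $|\det|\to\infty$ it approaches its constant term $\Phi_+$ along the upper unipotent radical. As $|\det|\to0$ it approaches its constant term $\Phi_-$ along the lower one. We integrate $\Phi-\Phi_+-\Phi_-$ against $\phi\in\pi$, just as one integrates $\theta(t)-1-t^{-1/2}$ to represent $\zeta(s)$ in the critical strip.

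Doing this in both variables of the automorphic kernel gives the moment as an absolutely convergent integral with nine terms. The four terms with a constant term in both variables are homogeneous under the centre of $\GL_n$, so a Mellin transform does not see them. The others are integrals of $\phi\bar\phi$ against theta series on $\A^n$. The conductor enters by dilating these series, and its effect is read off from a central change of variable.

\section{Basic notations}

We write $\fo$ for the integers of $F$, $\A$ for its adeles and $\psi$ for the standard character of $F\bs\A$. Global $L$-functions have no archimedean factors. A subscript $\q$ keeps only the Euler factors dividing $\q$, and a superscript removes them. If $v\mid\infty$ and $L(s,\Pi_v)=\prod_i\Gamma_{F_v}(s+\mu_i)$, then $C(\Pi_v):=\prod_i(1+|\mu_i|)^{[F_v:\R]}$. Implied constants may depend on $F$, $n$, $\pi$ and the archimedean datum. They do not depend on $\q$ or $\fX$ unless we write $\ll_f$.

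Let $G:=\PGL_{n+1}$, and embed $H:=\GL_n$ by $h\mapsto\operatorname{diag}(h,1)$. Let $N_n\subset H$ be the upper triangular unipotent group. For a column $b$ and a row $c$ put
\[
u^+(b):=\mat{1_n&b\\&1},\qquad u^-(c):=\mat{1_n&\\c&1}.
\]
These form groups $U^\pm$, and $P:=HU^+$ is parabolic. The big cell $HU^+U^-$ is the set where the lower right entry is non-zero. Let $K_0(\q)\subset G(\hat\fo)$ be the subgroup whose lower left $1\times n$ block vanishes modulo $\q$. Its index is $\rho_\q N(\q)^n$.

Brackets denote adelic quotients. At finite places integral points have volume one, and adelic quotients of unipotent groups have volume one. At infinite places the Haar measure of $G$ is $\dd h\dd b\dd c$ in the coordinates $hu^+(b)u^-(c)$. We put $[H]_t:=\{x\in[H]:|\det x|=t\}$, with $\int_{[H]}=\int_0^\infty\int_{[H]_t}\dd^\times t$. For a function $\Phi$ on $[G]$ let
\[
\Phi_0:=\Phi,\qquad \Phi_\pm(g):=\int_{[U^\pm]}\Phi(ug)\dd u .
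\]

Let $\|\cdot\|$ be the usual adelic height. For $y\in H(\A)$ let $\hgt(y)$ be its infimum on $H(F)\A^\times y$. Forms in $\pi$ are $O_M(\hgt^{-M})$ for all $M$. By reduction theory \cite[\S I.2]{MW}, each $y\in[H]$ has a \emph{reduced} representative $zy_1$: here $z>0$ is a scalar at infinity, $|\det y_1|=1$, the finite part of $y_1$ lies in a fixed compact set, and $\|y_1\|\ll\hgt(y)^{O(1)}$.

\section{Preliminaries and set-up}

Fix a non-zero smooth $\phi\in\pi$ whose $\bar\psi$-Whittaker function is $W_\phi=\prod_vW_{\phi,v}$, with $W_{\phi,v}$ the normalized spherical vector for $v<\infty$. Where $\psi_v$ is ramified, left translation by a fixed diagonal matrix carries the Whittaker models for an unramified character to ours, and we normalize vectors through this map. It multiplies norms and central zeta integrals by positive constants depending only on $F$ and $n$, which affect nothing below.

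\subsection{Whittaker functions and zeta integrals}\label{sec:facts}

We recall some standard facts; see \cite{Cog,Jac09,JPSS83,JS}.

For irreducible generic unitary $\Pi_v$, the form $\int_{N_n\bs H}|W|^2$ on the Whittaker model is $G(F_v)$-invariant \cite{Bar,Ber}. We define $\|W\|^2$ to be this integral, multiplied by $\zeta_v(n+1)/L_v(1,\Pi\otimes\tilde\Pi)$ if $v<\infty$. The harmonic weight is defined by $\|\Phi\|^2=\ell(\Pi)\prod_v\|W_{\Phi,v}\|^2$, where an Eisenstein series has the norm of its inducing vector. For cuspidal $\Pi$ it is a fixed positive multiple of $L(1,\Pi,\Ad)$. In the same way, for $x\in H(F_\infty)$ and any $t>0$,
\begin{equation}\label{eq:norm}
m(x):=\int_{[H]_t}\phi(yx)\overline{\phi(y)}\dd y=c_F\,L(1,\pi,\Ad)\,\langle\pi_\infty(x)W_{\phi,\infty},W_{\phi,\infty}\rangle,
\end{equation}
where $c_F>0$ depends only on $F$ and $n$.

Put $\Psi(\frac12+s,W,W'):=\int_{N_n\bs H}WW'|\det|^s$, locally or globally. At $s=0$ the local integrals for $\Pi_v\otimes\pi_v$ converge and are continuous on smooth vectors. For factorizable $\Phi\in\Pi$ the global integral continues meromorphically as $L(\frac12+s,\Pi\otimes\pi)\prod_{v<\infty}(\Psi_v/L_v)\prod_{v\mid\infty}\Psi_v$, where almost all factors are $1$. For any automorphic form $\Phi$ on $[G]$ and large $\Re(s)$,
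\begin{equation}\label{eq:unfold}
\int_{[H]}(\Phi-\Phi_+)(x)\phi(x)|\det x|^s\dd x=\Psi(\tfrac12+s,W_\Phi,W_\phi).
\end{equation}
This is the usual unfolding (see \cite[Proposition 4.1]{JNrec}). One expands $\Phi-\Phi_+$ in the non-trivial characters of $[U^+]$, which form one $H(F)$-orbit, and then inserts the Whittaker expansion of $\phi$. Both sides vanish if $\Phi$ is not generic.

Let $\one$ denote the indicator function of the integral matrices of any given size. For a finite set $S$ of places containing the infinite ones and large $\Re(w)$, the unramified computation of \cite[\S6]{GJ} reads
\begin{equation}\label{eq:GJ}
\int_{H(\A^S)}\one(x)|\det x|^w\phi(yx)\dd x=L^S(w-\tfrac{n-1}{2},\pi)\,\phi(y).
\end{equation}
By taking adjoints, the same holds with $\overline{\phi(yx^{-1})}$ and $\overline{\phi(y)}$ in place of $\phi(yx)$ and $\phi(y)$.

\subsection{Two decay estimates}

\begin{lem}\label{lem:decay}
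Let $M>1$ and $y\in[H]$.
\begin{enumerate}
\item[(a)] Uniformly for $\varphi$ in a bounded set of Schwartz--Bruhat functions on $\A^n$,
\[
\sum_{0\ne c\in F^n}|\varphi(cy)|\ll|\det y|^{-M}\hgt(y)^{O_M(1)},\qquad
\sum_{0\ne b\in F^n}|\varphi(y^{-1}b)|\ll|\det y|^{M}\hgt(y)^{O_M(1)}.
\]
\item[(b)] If $\Phi$ has uniform moderate growth on $[G]$ and $|\det y|^{\pm1}\ge1$, then
\[
(\Phi-\Phi_\pm)(y)\ll|\det y|^{\mp M}\hgt(y)^{O(1)},
\]
with constants depending only on $M$ and on the level and growth constants of $\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $y=zy_1$ reduced, so that $|\det y|=z^d$ with $d=n[F:\mathbb{Q}]$. In the first sum $c$ runs over a fixed lattice of rank $d$, and $|cy_\infty|\gg z|c|/\|y_1\|$. Now use $\varphi(c)\ll|c_\infty|^{-dM}$.

In (b), the function $b\mapsto\Phi(u^+(b)y)=\Phi(yu^+(y^{-1}b))$ lives on a fixed compact real torus. Its derivatives of order $j$ are $\ll_j(\|y_1\|/z)^j\|y\|^{O(1)}$, where the last exponent is independent of $j$. For large $j$ this also bounds the sum of its non-constant Fourier terms.

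The remaining two assertions follow by taking inverse transposes.
\end{proof}

\subsection{A theta integral}

Extend $\varphi\in C_c^\infty(H(F_\infty)\times F_\infty^n)$ to $c\in\A^n$ by $\varphi(x,c):=\varphi(x,c_\infty)\one(c_\f)$, and put
\[
Z(w,\varphi):=\int_{[H]}\int_{H(F_\infty)}\sum_{0\ne c\in F^n}\varphi(x,cy)\,\phi(yx)\overline{\phi(y)}\,|\det x|^{w/2}|\det y|^{w}\dd x\dd y .
\]

\begin{lem}\label{lem:theta}
This converges absolutely for $\Re(w)>1$. The function $w(w-1)Z(w,\varphi)$ is entire, and is bounded when $w$ and $\varphi$ vary in bounded sets. The residue of $Z$ at $w=0$ is $-\int\varphi(x,0)m(x)\dd x$.
\end{lem}

\begin{proof}
This is Tate's argument. Lemma \ref{lem:decay}(a) gives the convergence, and shows that the part $|\det y|\ge1$ is entire and bounded as claimed. For $|\det y|<1$, Poisson summation turns the sum into
\[
|\det y|^{-1}\sum_{b\ne0}\hat\varphi(x,y^{-1}b)+|\det y|^{-1}\hat\varphi(x,0)-\varphi(x,0).
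\]
The sum over $b$ again gives an entire and bounded contribution. The last two terms give $\int\big(\frac{\hat\varphi(x,0)}{w-1}-\frac{\varphi(x,0)}{w}\big)m(x)|\det x|^{w/2}\dd x$.
\end{proof}

\section{Choices of test functions and test vectors}\label{sec:choices}

We record both conductors in one idele $q$. For $v\mid\q$ let $q_v$ generate $\q\fo_v$, and at the other finite places let $q_v=1$. For $v\mid\infty$ let $q_v\in(0,1]$ satisfy $|q_v|_v=X_v^{-1}$. We view $q$ as a central element of $H(\A)$ and put
\[
Q:=|q|^{-1}=N(\q)X .
\]
To $\Omega\in C_c^\infty(H(F_\infty)\times F_\infty^n\times F_\infty^n)$ we attach $f_\Omega\in C_c^\infty(G(\A))$, supported at infinity in the big cell and given there by
\[
f_\Omega\big(hu^+(b)u^-(q_\infty c)\cdot g_\f\big):=\rho_\q Q^n\,\Omega(h,b,c)\,\one_{K_0(\q)}(g_\f).
\]
Its factors at finite places are the idempotents of the groups $K_0(\q)_v$.

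An \emph{archimedean datum} consists of $W_{\phi,\infty}$ and a function $\Omega=\prod_{v\mid\infty}\Omega_v$ supported in a sufficiently small neighbourhood of $(1,0,0)$. Both are independent of $\q$ and $\fX$. Put
\[
f^0:=f_\Omega,\qquad f(g):=\int_{G(\A)}f^0(gg')\overline{f^0(g')}\dd g'.
\]
The weight is $\cH:=\prod_v\cH_v$. Here $\cH_v(\Pi_v)$ is the squared norm of the bounded functional
\begin{equation}\label{eq:weight}
W\longmapsto\Psi_v\big(\tfrac12,\Pi_v(f^0_v)W,W_{\phi,v}\big)
\end{equation}
on the Hilbert space of $\Pi_v$, divided by $|L_v(1/2,\Pi\otimes\pi)|^2$ if $v<\infty$. By \S\ref{sec:facts}, for generic $\Pi$ with orthonormal basis $\B(\Pi)$,
\begin{equation}\label{eq:factor}
\sum_{\Phi\in\B(\Pi)}\big|\Psi(\tfrac12,W_{\Pi(f^0)\Phi},W_\phi)\big|^2=\frac{|L(1/2,\Pi\otimes\pi)|^2}{\ell(\Pi)}\cH(\Pi).
\end{equation}

We also need the Fricke involution. Put
\[
f^\vee(g):=f(q^{-1}g^{-\top}q),\qquad \phi^\vee(x):=\phi(x^{-\top}),
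\]
so that $\phi^\vee\in\tilde\pi$. A superscript $\vee$ on any other object means that it is formed with $(f^\vee,\phi^\vee)$ in place of $(f,\phi)$.

\begin{lem}\label{lem:shape}
We have $f=f_\omega$ and $f^\vee=f_{\omega^\vee}$, where $\omega$ and $\omega^\vee$ are independent of $\q$ and stay in a bounded subset of $C_c^\infty$ as $\fX$ varies. They are supported where $|cb|_v<1$ for all $v\mid\infty$, and
\begin{equation}\label{eq:omega}
\omega(x,0,0)=\iiint\Omega(xh,b,c)\overline{\Omega(h,b,c)}\dd h\dd b\dd c .
\end{equation}
\end{lem}

\begin{proof}
The finite part of $f^0$ is idempotent, and the involution preserves $K_0(\q)$. At an infinite place,
\[
hu^+(b)u^-(qc)=\mat{h+qhbc&hb\\qc&1},\qquad
\mat{a&b\\qc&1}\mat{a'&b'\\qc'&1}=\mat{aa'+qbc'&ab'+b\\q(ca'+c')&1+qcb'}.
\]
So near $(1,0,0)$ the group law in the coordinates $(h,b,c)$ is jointly smooth in these and in $q\in[0,1]$. The same then holds for inversion and for the involution, which send $hu^+(b)u^-(qc)$ to $u^-(-qc)u^+(-b)h^{-1}$ and to $h^{-\top}u^-(-qb^\top)u^+(-c^\top)$. In these coordinates the Haar measure of $G(F_\infty)$ is $X^{-n}\dd h\dd b\dd c$. The lemma follows.
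\end{proof}

\part{Relative trace formula}

\section{The regularized kernel}

For a function $\Phi$ on $[G]$ and $\eta\in\{0,+,-\}$ put
\[
p_\eta(t,\Phi):=\int_{[H]_t}\Phi_\eta(x)\phi(x)\dd x,\qquad p:=p_0-p_+-p_- .
\]
Let $K(x,y):=\sum_{\gamma\in G(F)}f(x^{-1}\gamma y)$. It has uniform moderate growth in $x$, with constants independent of $y$ \cite[I.2.4]{MW}. Let $K_{\eta\eta'}$ be its constant term of type $\eta$ in $x$ and of type $\eta'$ in $y$, and define
\[
k_{\eta\eta'}(t_1,t_2):=\int_{[H]_{t_1}}\int_{[H]_{t_2}}K_{\eta\eta'}(x,y)\phi(x)\overline{\phi(y)}\dd y\dd x,\qquad k:=\sum_{\eta,\eta'}\pm k_{\eta\eta'} .
\]
The sign is negative when exactly one index is $0$. Since $\phi$ decays rapidly, these integrals converge absolutely, even with $|f|$ in place of $f$.

We have $K(x,y)=\overline{K(y,x)}$ and $K^\vee(x,y)=K(x^{-\top}q,y^{-\top}q)$. Hence
\begin{equation}\label{eq:sym}
k_{\eta\eta'}(t_1,t_2)=\overline{k_{\eta'\eta}(t_2,t_1)}=k^\vee_{-\eta,-\eta'}(Q^{-n}/t_1,\,Q^{-n}/t_2).
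\end{equation}
The big cell contains the support of $f_\infty$, and it is stable under $HU^+$ on the left and $HU^-$ on the right. So for $x,y\in H(\A)$,
\begin{equation}\label{eq:cell}
K(x,y)=\sum_{a\in H(F)}\ \sum_{b\in F^n}\ \sum_{c\in F^n}f\big(x^{-1}ay\;u^+(y^{-1}b)\,u^-(cy)\big).
\end{equation}
The kernel $K_{+0}$ is given by the same formula with $\int_{\A^n}\dd b$ in place of $\sum_b$. For $K_{+-}$ one also replaces $\sum_c$ by $\int_{\A^n}\dd c$.

\begin{lem}\label{lem:homog}
The function $k_{++}$ equals the part of $k_{+0}$ with $c=0$. The functions $k_{++}$, $k_{--}$, $k_{+-}$, $k_{-+}$ are homogeneous in $(t_1,t_2)$ of degrees $1$, $-1$, $0$, $0$.
\end{lem}

\begin{proof}
We have
\[
\int_{[H]_{t_1}}K_{+0}(x,g)\phi(x)\dd x=\sum_{\gamma\in P(F)\bs G(F)}\xi(\gamma g),\qquad
\xi(g):=\int_{\substack{x\in H(\A)\\|\det x|=t_1}}\int_{U^+(\A)}f(x^{-1}ug)\phi(x)\dd u\dd x .
\]
Take the constant term in $g$ along $U^+$. The term $\gamma=1$ is unchanged, and it is the part with $c=0$. The $U^+(F)$-orbit of any other $\gamma$ unfolds to an integral containing the average of $\xi$ over $[\gamma U^+\gamma^{-1}\cap P]$. Such a $\gamma$ lies in the $P(F)$-double coset of the transposition $(n,n+1)$. So this group maps onto the unipotent radical of a parabolic of type $(n-1,1)$ in $H=P/U^+$. The average vanishes because $\phi$ is cuspidal.

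Now multiply $x$ and $y$ by the same scalar $z$ in the integral versions of \eqref{eq:cell}. An integral over $b$ gains the factor $|z|^n$, and an integral over $c$ gains $|z|^{-n}$. This gives the degrees of $k_{++}$ and $k_{+-}$, and \eqref{eq:sym} gives the other two.
\end{proof}

\section{The spectral side}

\begin{lem}\label{lem:period}
Let $\Phi$ be an automorphic form on $[G]$ such that $p(\cdot,\Phi)\in L^1(\dd^\times t)$. Then $\int_0^\infty p(t,\Phi)\dd^\times t=\Psi(\frac12,W_\Phi,W_\phi)$.
\end{lem}

\begin{proof}
Constant terms are finite under the centre of the Levi subgroup \cite[I.3.2]{MW}. So $p_\pm$ are linear combinations of functions $t^\lambda(\log t)^j$. By Lemma \ref{lem:decay}(b), $p_0-p_+$ decays rapidly at $\infty$ and $p_0-p_-$ decays rapidly at $0$. The hypothesis therefore forces $\Re\lambda>0$ for the exponents of $p_+$, and $\Re\lambda<0$ for those of $p_-$. For large $\Re(s)$, \eqref{eq:unfold} expresses $\Psi(\frac12+s,W_\Phi,W_\phi)$ as
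\[
\int_1^\infty(p_0-p_+)t^s\dd^\times t+\int_0^1p\,t^s\dd^\times t+\int_0^1p_-t^s\dd^\times t .
\]
The first two terms are holomorphic for $\Re(s)\ge0$. The last is a rational function, which near $s=0$ equals $-\int_1^\infty p_-t^s\dd^\times t$. Put $s=0$.
\end{proof}

\begin{prop}\label{prop:spectral}
We have $k(t_1,t_2)\ll_f\prod_{i}\min(t_i,t_i^{-1})^{1/2}$ and
\[
\mathbb{M}(\pi;\cH)=\int_0^\infty\!\!\int_0^\infty k(t_1,t_2)\dd^\times t_1\dd^\times t_2 .
\]
\end{prop}

\begin{proof}
Let $\Sigma$ be the measure space of pairs $(\Pi,\Phi)$, with $\Pi$ in the spectrum of $L^2([G])$ and $\Phi\in\B(\Pi)$. The pre-trace formula \cite[\S4]{Art} is
\[
K(x,y)=\int_\Sigma\Pi(f^0)\Phi(x)\,\overline{\Pi(f^0)\Phi(y)} .
\]
With absolute values inside, the right side is at most $K(x,x)^{1/2}K(y,y)^{1/2}$. Let $\mathbf{p}_\eta(t)$ be the function $p_\eta(t,\Pi(f^0)\Phi)$ on $\Sigma$, and put $\mathbf{p}:=\mathbf{p}_0-\mathbf{p}_+-\mathbf{p}_-$. Fubini's theorem gives, in $L^2(\Sigma)$,
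\[
k_{\eta\eta'}(t_1,t_2)=\langle\mathbf{p}_\eta(t_1),\mathbf{p}_{\eta'}(t_2)\rangle,\qquad k(t_1,t_2)=\langle\mathbf{p}(t_1),\mathbf{p}(t_2)\rangle .
\]

Let $t\ge1$. Lemma \ref{lem:decay}(b), applied to the first variable of $K$, shows that $\|\mathbf{p}_0(t)-\mathbf{p}_+(t)\|^2\ll_ft^{-2}$. Lemma \ref{lem:homog} gives $\|\mathbf{p}_-(t)\|^2=k_{--}(t,t)\ll_ft^{-1}$. Thus $\|\mathbf{p}(t)\|\ll_ft^{-1/2}$. In the same way $\|\mathbf{p}(t)\|\ll_ft^{1/2}$ for $t\le1$. This proves the bound for $k$.

By Minkowski's inequality, $\int|\mathbf{p}(t)|\dd^\times t$ lies in $L^2(\Sigma)$. So it is finite almost everywhere, and $\iint k=\|\int\mathbf{p}(t)\dd^\times t\|^2$. Now apply Lemma \ref{lem:period} and \eqref{eq:factor}.
\end{proof}

\section{The geometric side}

Split $k_{00}=k^{\emptyset}+k^b+k^c+k^{bc}$, where the superscript lists which of $b,c$ are non-zero in \eqref{eq:cell}. The part $k^\emptyset$ is homogeneous of degree $0$. The second symmetry in \eqref{eq:sym} exchanges $k^b$ and $k^c$. Regrouping the nine terms gives
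\begin{equation}\label{eq:split}
k=k^c+k^b+k^{bc}-\sum_{\eta=\pm}\big[(k_{\eta0}-k_{\eta\eta})+(k_{0\eta}-k_{\eta\eta})\big]+k^{\mathrm{hom}},
\end{equation}
where $k^{\mathrm{hom}}:=k^\emptyset-k_{++}-k_{--}+k_{+-}+k_{-+}$ is a sum of homogeneous functions.

\subsection{Mellin transforms}\label{sec:mellin}

For a function $\kappa$ on $\R_{>0}^2$ consider
\begin{equation}\label{eq:mellin}
\iint\kappa(t_1,t_2)(t_1t_2)^{s/2}\dd^\times t_1\dd^\times t_2 .
\end{equation}
Call $\kappa$ \emph{tame} if two conditions hold. The part $t_1t_2<1$ converges absolutely for large $\Re(s)$ and continues meromorphically to $\Re(s)>-1$. The part $t_1t_2>1$ converges absolutely for large $-\Re(s)$ and continues meromorphically to $\Re(s)<1$. In that case let $\mathcal{M}\kappa(s)$ be the sum of the two continuations on $|\Re(s)|<1$. Tame functions form a vector space on which $\mathcal{M}$ is linear, and the following hold.
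\begin{enumerate}
\item[(i)] If \eqref{eq:mellin} converges absolutely for $|\Re(s)|<1$, then $\kappa$ is tame and $\mathcal{M}\kappa$ is this integral.
\item[(ii)] If \eqref{eq:mellin} converges absolutely for all large $\Re(s)$ and continues to $\Re(s)>-1$, then $\kappa$ is tame and $\mathcal{M}\kappa$ is the continuation. The same holds with $-s$ in place of $s$.
\item[(iii)] If $\kappa$ is tame and is a finite sum of homogeneous functions, then $\mathcal{M}\kappa=0$.
\end{enumerate}
Here (i) is clear, and in (ii) one of the two parts is entire. In (iii), $\kappa$ is integrable on almost every hyperbola $t_1t_2=t$. So is each homogeneous component, being a linear combination of dilates of $\kappa$. A component of degree $d$ has integral $ct^{d/2}$ there. It contributes $2c/(s+d)$ to one part and $-2c/(s+d)$ to the other.

We now evaluate \eqref{eq:mellin} for $k^c$, $k_{+0}-k_{++}$ and $k^{bc}$. Call the results $\mathcal{I}(s)$, $\D(s)$ and $\mathcal{E}(s)$. Put
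\[
\varphi_0(x,c):=\omega(x^{-1},0,c),\qquad\varphi_1(x,c):=|\det x|^{-1/2}\int_{F_\infty^n}\omega(x^{-1},b,c)\dd b .
\]
The arguments apply equally to $(f^\vee,\phi^\vee)$.

\subsection{The main term}

\begin{lem}\label{lem:main}
For $\Re(s)>1$, $\mathcal{I}(s)$ converges absolutely and equals $\rho_\q Q^{n-ns}Z(s,\varphi_0)$.
\end{lem}

\begin{proof}
Unfold the sum over $a$ and replace $x$ by $yx$. This gives
\[
\mathcal{I}(s)=\int_{[H]}\int_{H(\A)}\sum_{c\ne0}f\big(x^{-1}u^-(cy)\big)\phi(yx)\overline{\phi(y)}|\det x|^{s/2}|\det y|^s\dd x\dd y .
\]
At a finite place the integrand forces $x_v\in H(\fo_v)$ and $cy_v\in q_v\fo_v^n$. Now replace $y$ by $qy$.
\end{proof}

\subsection{The degenerate term}

\begin{lem}\label{lem:degenerate}
For all large $\Re(s)$, $\D(s)$ converges absolutely and equals $\rho_\q Q^{-ns}R_\q(s,\pi)Y(s)$, where
\[
Y(s):=\frac{L(\frac{n+1}{2}+\frac{n-1}{2}s,\pi)}{L(\frac{n+3}{2}+\frac{n+1}{2}s,\pi)}\,Z(1+s,\varphi_1).
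\]
\end{lem}

As $\pi$ is tempered, both Euler products converge absolutely for $\Re(s)>-1$.

\begin{proof}
By Lemma \ref{lem:homog}, $k_{+0}-k_{++}$ is the part of $k_{+0}$ with $c\ne0$. Unfold as before and replace $b$ by $yb$:
\begin{equation}\label{eq:D}
\D(s)=\int_{[H]}\sum_{c\ne0}\int_{H(\A)}\int_{\A^n}f\big(x^{-1}u^+(b)u^-(cy)\big)\phi(yx)|\det x|^{s/2}\dd b\dd x\ \overline{\phi(y)}|\det y|^{1+s}\dd y .
\end{equation}
At $v\mid\q$, elements of $K_0(\q)_v$ have a unit in the lower right corner. So the integrand forces $x_v\in H(\fo_v)$, $b_v\in\fo_v^n$ and $cy_v\in q_v\fo_v^n$.

Let $S$ be the set of places dividing $\q\infty$, and put $w:=(n+1)(1+s/2)$. We claim that for $g\in\GL_{n+1}(\A^S)$ and $y\in H(\A)$,
\begin{multline}\label{eq:godement}
L^\q(w-\tfrac{n-1}{2},\pi)\int_{H(\A^S)}\int_{(\A^S)^n}f^S\big(x^{-1}u^+(b)g\big)\phi(yx)|\det x|^{s/2}\dd b\dd x\\
=|\det g|^{-\frac{nw}{n+1}}\int_{H(\A^S)}\one\Big(g^{-1}\mat{x\\0}\Big)\phi(yx)|\det x|^w\dd x .
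\end{multline}
Indeed, both sides are invariant in $g$ under scalars, under $U^+$ on the left and under the maximal compact subgroup on the right. On either side, replacing $g$ by $hg$ with $h\in H(\A^S)$ replaces $y$ by $yh$ and multiplies by $|\det h|^{1+s/2}$. By the Iwasawa decomposition we may take $g=1$, and then the claim is \eqref{eq:GJ}.

Insert \eqref{eq:godement} in \eqref{eq:D}, taking for $g$ the part of $u^-(cy)$ outside $S$. The indicator function becomes $\one(x)\one(cy^Sx)$, where now $x\in H(\A^S)$. Replace $y$ by $yx^{-1}$. Then $x$ occurs only in
\begin{equation}\label{eq:inner}
\int_{H(\A^S)}\one(x)|\det x|^{w-1-s}\,\overline{\phi(yx^{-1})}\dd x=L^\q(\tfrac{n+1}{2}+\tfrac{n-1}{2}s,\pi)\,\overline{\phi(y)},
\end{equation}
which is again \eqref{eq:GJ}. Finally replace $y$ by $qy$. Since $w-\frac{n-1}{2}=\frac{n+3}{2}+\frac{n+1}{2}s$, we obtain
\[
\D(s)=\frac{L^\q(\frac{n+1}{2}+\frac{n-1}{2}s,\pi)}{L^\q(\frac{n+3}{2}+\frac{n+1}{2}s,\pi)}\,\rho_\q Q^n\,Q^{-n(1+s)}Z(1+s,\varphi_1),
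\]
as required.

To justify these steps, repeat them with $|f|$, $|\phi|$ and $s$ real. The reduction to $g=1$ shows that the double integral in \eqref{eq:godement} is then at most the right side. In \eqref{eq:inner} use $\phi\ll1$. The resulting integral converges for large $s$, because $w-1-s=n+\frac{n-1}{2}s$ and $n\ge2$. One rapidly decreasing factor $|\phi(yx_\infty)|$ remains, so the integral over $y$ converges by Lemma \ref{lem:decay}(a).
\end{proof}

\subsection{The error term}

\begin{lem}\label{lem:error}
For $|\Re(s)|\le1$, $\mathcal{E}(s)$ converges absolutely and is $O_L(Q^{-L})$ for every $L$.
\end{lem}

\begin{proof}
Let $g=hu^+(b')u^-(c')$ be an argument in \eqref{eq:cell} with $f(g)\ne0$. Thus $h=x^{-1}ay$, $b'=y^{-1}b$ and $c'=cy$. Let $\tau(g)$ be the product of the determinants of the two diagonal blocks of $g$, divided by $\det g$. This is well defined on $G$, it is integral on $G(\fo_v)$, and $\tau(g)=1+c'b'=1+cb$. Hence $cb\in\fo$. By Lemma \ref{lem:shape}, $|cb|_v<1$ for all $v\mid\infty$. So $cb=0$ and $\tau(g)=1$.

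At a finite place, a representative of $g$ in $\GL_{n+1}(\fo_v)$ therefore has a unit in the lower right corner. It follows that $h_v\in H(\fo_v)$, $b'_v\in\fo_v^n$ and $c'_v\in q_v\fo_v^n$. Thus $h$, $b'$ and $c'/q$ lie in fixed compact sets. Unfolding the sum over $a$ and integrating over $x$, we find for a fixed Schwartz--Bruhat function $\varphi\ge0$ that
\[
\mathcal{E}(s)\ll\rho_\q Q^n\int_{[H]}|\phi(y)|\sum_{b\ne0}\varphi(y^{-1}b)\sum_{c\ne0}\varphi(cy/q)\,|\det y|^{\Re(s)}\dd y .
\]
Apply Lemma \ref{lem:decay}(a) with a large exponent $M$ to the sum over $c$, and with the exponents $M\pm2$ to the sum over $b$. The product of the two sums is
\[
\ll Q^{-nM}\min(|\det y|^2,|\det y|^{-2})\hgt(y)^{O_M(1)}.
\]
The decay of $\phi$ absorbs the height, and $\rho_\q\le Q$.
\end{proof}

\part{Local computations}

\section{The spectral weights}

In this section we fix a place $v$ and drop it from the notation. The representation $\Pi$ of $G(F)$ is irreducible, generic and unitary.

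\subsection{Finite places}

\begin{lem}\label{lem:finite}
Let $\psi$ be unramified. If $\mathfrak{C}(\Pi)\nmid\q$ then $\cH(\Pi)=0$. Otherwise $\cH(\Pi)\ge\zeta(n+1)^{-1}$.
\end{lem}

\begin{proof}
The operator $\Pi(f^0)$ is the projection onto the $K_0(\q)$-fixed vectors. By \cite{JPSS81}, this space is zero unless $\mathfrak{C}(\Pi)\mid\q$. If $\mathfrak{C}(\Pi)\mid\q$, it contains the normalized newvector $W_0$, and $\Psi(s,W_0,W_\phi)=L(s,\Pi\otimes\pi)$. So $\cH(\Pi)\ge\|W_0\|^{-2}$, and it suffices to prove $\int_{N_n\bs H}|W_0|^2\le L(1,\Pi\otimes\tilde\Pi)$.

Let $N$ be the order of the residue field. Write $\Pi=\boxplus_i\mathrm{St}_{a_i}(\tau_i)|\det|^{x_i}$ with $|\Re x_i|<\frac12$. Here the $\tau_i$ are taken from a set of representatives of the unitary supercuspidals modulo unramified twist, which contains the trivial character. Let $r(\tau)$ be the number of unramified self-twists of $\tau$, and put $\beta_i:=N^{-x_i-(a_i-1)/2}$. As $\tilde\Pi\cong\overline\Pi$, the formul{\ae} of \cite[\S\S8--9]{JPSS83} give
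\[
L(1,\Pi\otimes\tilde\Pi)=\prod_\tau\prod_{j\ge0}\ \prod_{\substack{\tau_i=\tau_{i'}=\tau\\ a_i,a_{i'}>j}}\Big(1-(\beta_i\overline{\beta_{i'}}N^{j-1})^{r(\tau)}\Big)^{-1}.
\]
Each inner product has the form $\prod(1-z_i\overline{z_{i'}})^{-1}$ with $|z_i|<1$. By Cauchy's identity for Schur polynomials it equals $\sum_\lambda|s_\lambda(z)|^2\ge1$. Keeping only $\tau=1$ and $j=0$, we get
\[
L(1,\Pi\otimes\tilde\Pi)\ge\sum_\lambda|s_\lambda(\beta)|^2N^{-|\lambda|},
\]
where $\beta=(\beta_i)_{\tau_i=1}$ lists the inverse roots of $L(s,\Pi)$. By \cite{Miy,Shi}, $W_0(\operatorname{diag}(\varpi^\lambda,1))$ equals $\delta^{1/2}(\varpi^\lambda)N^{-|\lambda|/2}s_\lambda(\beta)$ if $\lambda\in\mathbb{Z}^n$ is a partition, and vanishes otherwise. Here $\delta$ is the modulus character of the Borel subgroup of $H$. So $\int|W_0|^2$ is the part of the last sum where $\lambda$ has at most $n$ parts.
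\end{proof}

\subsection{Archimedean places}

Every $\theta\in C_c^\infty(N_n\bs H,\psi)$ is the restriction to $H$ of a unique smooth Whittaker function $W_\theta$ of $\Pi$; see \cite[Proposition 5]{Jac10} and \cite{Kem}. Its norm is the $L^2$-norm of $\theta$, so it does not depend on $\Pi$. Put $\Lambda:=C(\Pi)^{1/[F:\R]}$.

\begin{lem}\label{lem:capelli}
For fixed $\theta$ and $T_1,\dots,T_r\in\operatorname{Lie}(U^-)$ we have $\|\Pi(T_1\cdots T_r)W_\theta\|\ll\Lambda^r$, uniformly in $\Pi$.
\end{lem}

\begin{proof}
The complexified Lie algebra of $\GL_{n+1}(F)$ is a sum of $[F:\R]$ copies of $\mathfrak{gl}_{n+1}(\C)$. Let $E_{ij}$ be the matrix units of one copy, and let $(\nu_i)$ be the corresponding infinitesimal character of $\Pi$. Each summand of the Langlands parameter contributes $\nu_i=t\pm l/2$ and $\mu_i=t+l/2+O(1)$, with $l\ge0$ and $|\Re t|<\frac12$. So $\prod_i(1+|\nu_i|)\ll\Lambda$. Put
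\[
A_{ij}:=E_{ij}+(z+i-1)\delta_{ij},\qquad
\Delta_j(z):=\sum_{\sigma\in S_j}\operatorname{sgn}(\sigma)A_{\sigma(j),j}\cdots A_{\sigma(1),1},\qquad\Delta_0:=1 .
\]
By Capelli's theorem \cite{HU}, written with the indices in reverse order, $\Delta_{n+1}(z)$ is central and acts on $\Pi$ by $\prod_i(z+\nu_i+\frac n2)$. The coefficients $e_i(\Pi)$ of this polynomial, the leading coefficient $1$ included, are $O(\Lambda)$.

The functional $\lambda(W):=W(1)$ satisfies $\lambda E_{ij}=0$ for $j>i+1$ and $\lambda E_{i,i+1}=\varkappa\lambda$, where $\varkappa\ne0$ depends only on $\psi$. Expand $\lambda\Delta_{n+1}(z)$ from the left. A permutation with $\sigma(j)=n+1$ survives only if $\sigma(i)=i-1$ for all $i>j$. Therefore
\[
\prod_i(z+\nu_i+\tfrac n2)\,\lambda=\sum_{j=1}^{n+1}(-\varkappa)^{n+1-j}\,\lambda\,A_{n+1,j}\,\Delta_{j-1}(z).
\]
Let $\mathfrak{U}$ be the complexified enveloping algebra of $H$. Each $\Delta_{j-1}(z)$ is monic of degree $j-1$ with coefficients in $\mathfrak{U}$. Also $E_{n+1,n+1}$ acts as $-\sum_{i\le n}E_{ii}\in\mathfrak{U}$. So for $j\le n$, the coefficient of $z^{j-1}$ expresses $\lambda E_{n+1,j}$ through one term $e_i(\Pi)\lambda$, an element of $\lambda\mathfrak{U}$, and elements of $\lambda E_{n+1,j'}\mathfrak{U}$ with $j<j'\le n$. Descending induction on $j$, carried out in each copy, gives
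\[
\lambda T=\sum_ie_i(\Pi)\,\lambda\,\partial_i(T)\qquad(T\in\operatorname{Lie}(U^-)),
\]
with linear maps $\partial_i:\operatorname{Lie}(U^-)\to\mathfrak{U}$ independent of $\Pi$. The point is that this is \emph{linear} in the $e_i(\Pi)$.

For $x\in H$, apply this identity to the vector $\Pi(x)W_\theta$, with $\Ad(x)T$ in place of $T$. It shows that $\Pi(T)W_\theta(x)=\sum_ie_i(\Pi)\theta_i(x)$, where $\theta_i(x)$ is the derivative of $\theta$ at $x$ along $\partial_i(\Ad(x)T)$. Restrict the $\theta_i$ to the Iwasawa section of $N_n\bs H$ and extend them $\psi$-equivariantly. We obtain $\theta_i\in C_c^\infty(N_n\bs H,\psi)$, independent of $\Pi$, with
\[
\Pi(T)W_\theta=\sum_ie_i(\Pi)W_{\theta_i}.
\]
Iterate this $r$ times and take norms.
\end{proof}

\begin{lem}\label{lem:arch}
There is a non-zero $\Omega\ge0$, supported as close to $(1,0,0)$ as we please, such that $\cH(\Pi)\gg1$ whenever $C(\Pi)\le X$.
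\end{lem}

\begin{proof}
We take $\Omega(h,b,c)=\alpha(h,b)\beta(c)$. Then $\Pi(f^0)=\mathbf{A}\mathbf{B}$, where
\[
\mathbf{A}:=\iint\alpha(h,b)\Pi(hu^+(b))\dd h\dd b,\qquad\mathbf{B}:=\int\beta(c)\Pi(u^-(qc))\dd c .
\]
Fix $\theta$ with $\int_{N_n\bs H}\theta W_\phi\ne0$. The restriction of $\mathbf{A}W_\theta$ to $H$ depends only on $\alpha$ and $\theta$. Hence $\Psi_0:=\Psi(\frac12,\mathbf{A}W_\theta,W_\phi)$ is independent of $\Pi$. It is non-zero if $\alpha\ge0$ has mass one and small support. In view of \eqref{eq:weight}, it suffices to choose $\beta$ so that $W_\theta=\mathbf{B}W'$ with $\|W'\|\ll1$, for then $\cH(\Pi)\ge|\Psi_0|^2/\|W'\|^2$.

Identify $F^n$ with $\R^d$. Let $\mu$ be the spectral measure of $W_\theta$ for the unitary group $c\mapsto\Pi(u^-(qc))$. The condition $C(\Pi)\le X$ means that $q\Lambda\le1$. So by Lemma \ref{lem:capelli}, each moment of $\mu$ is bounded uniformly in such pairs $(\Pi,X)$. Let $\mathcal{S}_0$ be the closed unit ball and $\mathcal{S}_j:=\{2^{j-1}<|\xi|\le2^j\}$ for $j\geq1$. Let $\epsilon_j$ be the supremum of $\mu(\mathcal{S}_j)$ over these pairs. Then $\epsilon_j\ll_r2^{-jr}$ for every $r$.

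Choose a smooth $\beta_0\ge0$ of small support with $\hat\beta_0\ge0$ everywhere and $\hat\beta_0\ge1$ on $\mathcal{S}_0$. A multiple of the self-convolution of an even bump function will do. Put
\[
\beta(c):=\sum_{j\ge0}2^j\epsilon_j^{1/2}\cdot2^{jd}\beta_0(2^jc).
\]
This is smooth, non-negative and of small support, and $\hat\beta\ge2^j\epsilon_j^{1/2}$ on $\mathcal{S}_j$. Hence $\int\hat\beta^{-2}\dd\mu\le\sum_j4^{-j}<2$. The operator $\mathbf{B}$ is the spectral multiplier $\hat\beta$, so we may take $W'=\hat\beta^{-1}W_\theta$.
\end{proof}

\part{Endgame}

\section{Assembling everything}

We use the properties (i)--(iii) of \S\ref{sec:mellin}. By Proposition \ref{prop:spectral} and (i), $k$ is tame, $\mathcal{M}k$ is holomorphic, and $\mathcal{M}k(0)=\mathbb{M}(\pi;\cH)$. By Lemmas \ref{lem:main}--\ref{lem:error}, the symmetries \eqref{eq:sym}, (i) and (ii), every term on the right of \eqref{eq:split} other than $k^{\mathrm{hom}}$ is tame. So $k^{\mathrm{hom}}$ is tame as well, and $\mathcal{M}k^{\mathrm{hom}}=0$ by (iii). For small real $s\ne0$ we obtain
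\begin{align*}
\mathcal{M}k(s)&=\mathcal{I}(s)+Q^{-ns}\mathcal{I}^\vee(-s)-2\Re\big(\D(s)+Q^{-ns}\D^\vee(-s)\big)+\mathcal{E}(s)\\
&=\rho_\q Q^n\big(Q^{-ns}Z(s,\varphi_0)+Z^\vee(-s,\varphi_0^\vee)\big)\\
&\qquad-2\rho_\q\Re\big(Q^{-ns}R_\q(s,\pi)Y(s)+R_\q(-s,\tilde\pi)Y^\vee(-s)\big)+\mathcal{E}(s).
\end{align*}
Write $Z(s,\varphi_0)=z_{-1}/s+z_0+\cdots$ and $Y(s)=y_{-1}/s+y_0+\cdots$, and likewise with $\vee$. By Lemmas \ref{lem:theta} and \ref{lem:shape}, these coefficients are independent of $\q$ and bounded in $\fX$. Taking constant terms at $s=0$ gives
\begin{equation}\label{eq:final}
\mathbb{M}(\pi;\cH)=\rho_\q\Big(L(1,\pi,\Ad)\,Q^n(A\log Q+B)+C\log Q+D\Big)+O_L(Q^{-L}),
\end{equation}
where
\begin{gather*}
A=\frac{-nz_{-1}}{L(1,\pi,\Ad)},\qquad B=\frac{z_0+z_0^\vee}{L(1,\pi,\Ad)},\qquad C=2n\Re\big(y_{-1}R_\q(0,\pi)\big),\\
D=-2\Re\big(y_0R_\q(0,\pi)+y_{-1}R_\q'(0,\pi)+y_0^\vee R_\q(0,\tilde\pi)+y_{-1}^\vee R_\q'(0,\tilde\pi)\big).
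\end{gather*}
Since $\pi$ is tempered, $R_\q$ is bounded near $s=0$ uniformly in $\q$. So $B,C,D\ll1$. By Lemma \ref{lem:theta}, \eqref{eq:norm} and \eqref{eq:omega},
\begin{equation}\label{eq:A}
A=nc_F\iint\Big\|\int_{H(F_\infty)}\Omega(h,b,c)\,\pi_\infty(h^{-1})W_{\phi,\infty}\dd h\Big\|^2\dd b\dd c .
\end{equation}
This is independent of $\q$ and $\fX$. It is positive if $\Omega\ge0$ is non-zero and has small enough support.

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:level}]
The properties of $\cH_\f$ follow from Lemma \ref{lem:finite}, because $\prod_{v<\infty}\zeta_v(n+1)$ converges. The formula is \eqref{eq:final} with $Q=N(\q)$. The quantities $C$ and $D$ have the stated form because $\overline{R_\q(s,\pi)}=R_\q(s,\tilde\pi)$ for real $s$.

It remains to find data with $A>0$ and $C=D=0$. Fix $v\mid\infty$, and let $\mathcal{C}$ be the Casimir operator of $G(F_v)$ for the form $\Re\operatorname{tr}$. The integral over $x_v$ and $b_v$ in \eqref{eq:D} is a value of a vector in the representation of $G(F_v)$ unitarily induced from $\pi_v|\det|^{(1+s)/2}$. On this representation $\mathcal{C}$ acts by a polynomial $\chi(s)$ with real coefficients, which is the same for $\pi_v$ and $\tilde\pi_v$. Replace $f_v^0$ by $(\mathcal{C}-\chi(0))f_v^0$. This applies $(\mathcal{C}-\chi(0))^2$ to $f$ and $f^\vee$, so it multiplies $Y$ and $Y^\vee$ by $(\chi(s)-\chi(0))^2=O(s^2)$. Hence $C=D=0$.

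The factor of \eqref{eq:A} at $v$ is now positive provided that $(\mathcal{C}-\chi(0))\mathcal{F}(1)\ne0$. Here $\mathcal{F}(g):=\int f_v^0(hg)\pi_v(h^{-1})W_{\phi,v}\dd h$ is formed with the original $f_v^0$. Take the original $\Omega_v$ to be $\Re(cb)\,\Omega_0(h,b,c)$, where $\Omega_0\ge0$ has small support and $\Omega_0(1,0,0)>0$. Then $\mathcal{F}$ vanishes on $H(F_v)$. Modulo the enveloping algebra of $H$ we have $\mathcal{C}=2\sum_iT_i^+T_i^-$, with dual bases $T_i^\pm$ of $\operatorname{Lie}(U^\pm)$. So $(\mathcal{C}-\chi(0))\mathcal{F}(1)$ is a positive multiple of $\int\Omega_0(h,0,0)\pi_v(h^{-1})W_{\phi,v}\dd h\ne0$. At the other infinite places take non-negative bump functions of small support.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:arch} and \ref{thm:hybrid}]
Choose each $\Omega_v$ by Lemma \ref{lem:arch}. Then $A>0$ by \eqref{eq:A}, and after rescaling $\Omega$ we have $A=1$. Theorem \ref{thm:arch} is now \eqref{eq:final} with $\q=\fo$. For Theorem \ref{thm:hybrid}, use \eqref{eq:final} for general $\q$ and drop, by positivity, all $\Pi$ outside the sum. For the remaining $\Pi$ we have $\ell(\Pi)\asymp L(1,\Pi,\Ad)$, and $\cH(\Pi)\gg1$ by Lemmas \ref{lem:finite} and \ref{lem:arch}.
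\end{proof}

\end{document}
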